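\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alt}{Alt}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\pot}{\mathsf{pot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Constructing a fixed point of the Fermionic Polchinski equation from the Pauli principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Greenblatt's theorem that the Polchinski equation for long-range symplectic Fermions has a weakly interacting scaling solution. The proof uses a norm in which, by the Pauli principle, the second-order term of the equation grows only linearly with the number of fields. The solution then comes from one contraction and one scalar equation, without tree expansions, Wick ordering or determinant bounds.
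\end{abstract}

\tableofcontents

\section{Introduction}

The effective interaction $V_\Lambda$ of a Fermionic field $\psi$ depends on the cutoff $\Lambda$ through Polchinski's equation \cite{Pol},
\begin{equation}
\partial_\Lambda V_\Lambda
=\frac12\Big\langle\frac{\delta}{\delta\psi},G_\Lambda\frac{\delta}{\delta\psi}\Big\rangle V_\Lambda
-\frac12\Big\langle\frac{\delta V_\Lambda}{\delta\psi},G_\Lambda\frac{\delta V_\Lambda}{\delta\psi}\Big\rangle ,
\label{eq:flow}
\end{equation}
in which field-independent terms are discarded. Let $\fD_\Lambda$ be the substitution $\psi(x)\mapsto\Lambda^{-[\psi]}\psi(x/\Lambda)$, and let $\Delta$ be its generator. If the propagator $G_\Lambda$ is self-similar, one can look for solutions of the form $V_\Lambda=\fD_\Lambda V$. These are the fixed points of the renormalization group, and they are characterized by
\begin{equation}
\Delta V=\fA V-\tfrac12\cQ(V,V),
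\label{eq:stat}
\end{equation}
where the right hand side is that of \eqref{eq:flow} at $\Lambda=1$. Greenblatt \cite{Gre} constructed a weakly interacting solution for the model of \cite{GMR}. The purpose of this paper is to prove his theorem more simply.

The obvious strategy is to invert $\Delta$ and iterate. On terms with $n$ fields the inverse gains a factor $1/n$, which is enough to control $\cQ$. The difficulty is that $\fA$ is a sum over $\binom n2$ pairs of fields. On a lattice this difficulty is only apparent: the fields in a nonzero monomial all have different labels $z_i$, so
\[
\sum_{i<j}|G(z_i,z_j)|\le\frac n2\,\sup_z\sum_w|G(z,w)| .
\]
A lattice is not compatible with continuous dilations, but the same estimate can be recovered in the continuum. If one takes the largest of all the Taylor coefficients of an antisymmetric function, then variables carrying the same derivative may be assumed to be well separated (Lemma~\ref{lem:pauli}). This gives a bound on $\fA$ which is linear in $n$ (Lemma~\ref{lem:loop}), and with it the obvious strategy works.

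Section~\ref{sec:model} states the result and Section~\ref{sec:grassmann} fixes the meaning of the equation. The operators $\fA$ and $\cQ$ are bounded in Section~\ref{sec:norms}, and $\Delta$ is inverted in Section~\ref{sec:relevant}. Section~\ref{sec:contraction} solves \eqref{eq:stat} up to one scalar condition, which is dealt with in Section~\ref{sec:conclusions}.

\bigskip

Let me compare this with earlier work. Nontrivial fixed points of discrete Fermionic renormalization group maps were constructed by Gaw\k{e}dzki and Kupiainen \cite{GK} and by Giuliani, Mastropietro and Rychkov \cite{GMR}, using determinant bounds for connected expectations. The proof in \cite{Gre} Wick orders the interaction, expands its irrelevant part in trees, and regroups the resulting Pfaffians by the method of Disertori and Rivasseau \cite{DR}. None of these steps is needed here. I do take from \cite{Gre} the description of interactions as distributions, tested against functions with two derivatives in each variable and a tree weight. Lemmas~\ref{lem:tree} and~\ref{lem:inverse} are versions of the elementary estimates in Sections~4 and~5 of that paper, and are proved in full below.

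Direct estimates on \eqref{eq:flow} go back to Brydges and Wright \cite{BW}. Their argument had a gap, discussed in \cite{SW} and repaired in \cite{KMS}. More recently Obernolte and Salmhofer \cite{OS} solved the equation for a regular covariance by a convergent expansion in binary trees. The closest work in method is Duch's construction of the Gross--Neveu model \cite{Duch}, which already solves the Polchinski equation by a contraction, and which suggests applications to symplectic Fermions and to fixed points. Duch absorbs the linear term into a conditional expectation on the noncommutative probability space of \cite{DFG}. The trade between scaling and the number of fields used below follows his, and my two kinds of variables are analogous to his splitting of the field into two parts. Here, however, the linear term is simply a small perturbation.

Extracting the Pauli principle from a Taylor expansion is an old way of bounding determinants; see Iagolnitzer and Magnen \cite{IM} and \cite[Section~5.3]{MU}. Norms defined by duality with test functions are developed in \cite{BS}. What appears to be new is the use of these ideas to bound $\fA$ itself.

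\section{The model and the result}
\label{sec:model}

The field $\psi_a(x)$ has $x\in\bR^d$, $d\in\{1,2,3\}$, and an even number $N$ of components. Let $\Omega$ be the standard $N\times N$ symplectic matrix, so that $\Omega^T=-\Omega$ and $\Omega^2=-1$. For $0\le\eps\le d/12$ put $[\psi]=d/4-\eps/2$ and
\begin{equation}
G_\Lambda(x,y)=\Lambda^{2[\psi]-1}\,\Omega\, g(\Lambda(x-y)),
\qquad
\hat g(k)=-|k|^{1-d/2-\eps}\chi'(|k|),
\label{eq:G}
\end{equation}
where $g(x)=(2\pi)^{-d}\int\hat g(k)e^{ik\cdot x}\dd k$. I write $G=G_1$. The cutoff $\chi$ is of either of the two kinds allowed in \cite{Gre}.
\begin{itemize}
\item \emph{Heat kernel:} $\chi(r)=\Gamma(1+b)^{-1}\int_{r^2}^\infty t^be^{-t}\dd t$ with $b=d/4+\eps/2$, so that $\hat g(k)=2k^2e^{-k^2}/\Gamma(1+b)$.
\item \emph{Gevrey:} $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[1,\infty)$, and $|\chi^{(m)}|\le C^{m+1}(m!)^s$ for all $m$, with some $s>1$.
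\end{itemize}
In both cases $g$ is a real radial Schwartz function, depends smoothly on $\eps$, and has $\int g=0$. Moreover there is a function $\eta(t)=\kappa t^\sigma$, with $\kappa,\sigma\in(0,1]$, such that
\begin{equation}
\frac{|\partial^{\alpha+\beta}g(x)|}{\alpha!\,\beta!}\le C\,2^{-|\alpha|-|\beta|}\,e^{-2\eta(|x|)}
\qquad(\alpha,\beta\in\bN^d).
\label{eq:decay}
\end{equation}
This is checked in Appendix~\ref{app:decay}, with $\eta(t)=t$ for the heat kernel and $\sigma=1/s$ for the Gevrey cutoff. Note that $\eta$ is increasing and subadditive. Throughout, $\eta$ and all constants, including those in $O(\cdot)$, depend only on $d$, $N$ and the choice of cutoff.

Let $\omega_d$ be the area of the unit sphere in $\bR^d$ (with $\omega_1=2$), and let
\begin{gather*}
q(x,y)=\sum_{a,b}\Omega_{ab}\psi_a(x)\psi_b(y)=q(y,x),\\
Y_2=\int q(x,x)\dd x,\qquad Y_4=\int q(x,x)^2\dd x .
\end{gather*}

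\begin{theorem}
\label{thm:main}
Let $N\ge4$ and $N\ne8$, and fix a cutoff of either kind. There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0]$ there is an interaction $V^*=(V_2^*,V_4^*,\dots)\neq0$ for which $\Lambda\mapsto\fD_\Lambda V^*$ solves \eqref{eq:flow} on $(0,\infty)$. It is invariant under translations, $O(d)$ and $Sp(N,\bR)$, and in the norm \eqref{eq:norm} it satisfies
\begin{equation}
\|V_2^*-\nu Y_2\|+\|V_4^*-\lambda Y_4\|\le C\eps^2,
\qquad
\|V_n^*\|\le(C\eps)^{n/2-1}\quad(n\ge6),
\label{eq:bounds}
\end{equation}
where
\begin{equation}
\lambda=\frac{(2\pi)^d}{2(8-N)\,\omega_d}\,\eps+O(\eps^2),
\qquad
\nu=\frac{2(N-2)g(0)}{d-2[\psi]}\,\lambda .
\label{eq:couplings}
\end{equation}
\end{theorem}

The norm dominates the one used in \cite{Gre}; see \eqref{eq:compare}. So the statement contains \cite[Theorem~1]{Gre} along with the symmetry, locality and smallness properties described in the conclusions of that paper.\footnote{The leading term of $\lambda$ solves the truncated equation $2\eps\lambda=8(8-N)\lambda^2\int gp$ of \cite[Section~2]{Gre}, where $\hat p=|k|^{-d/2}\chi$ at $\eps=0$. The numerical factors printed there for its solution and for $\nu$ differ from \eqref{eq:couplings} and appear to be misprints.}

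\begin{remark}
The condition $N\ge4$ is implicit in \cite{Gre}, since $Y_4=0$ when $N=2$. The bare existence of a nonzero scaling solution holds for every even $N$, for a trivial reason. For $V_\Lambda=\iint v_\Lambda(x-y)q(x,y)\dd x\dd y$, equation \eqref{eq:flow} reads $\partial_\Lambda\hat v_\Lambda=2\hat g_\Lambda\hat v_\Lambda^2$, with $\hat g_\Lambda=|k|^{-d/2-\eps}\partial_\Lambda\chi(|k|/\Lambda)$. It has the scaling solutions
\[
\hat v_\Lambda(k)=\frac{|k|^{d/2+\eps}}{2(\theta-\chi(|k|/\Lambda))},\qquad\theta>\sup\chi .
\]
These are Gaussian and long-ranged. The substance of the theorem therefore lies in \eqref{eq:bounds} and \eqref{eq:couplings}.
\end{remark}

\section{The equation on the Grassmann algebra}
\label{sec:grassmann}

A \emph{leg} is a pair $z=(a,x)\in\{1,\dots,N\}\times\bR^d$. Translations, dilations and derivatives act on its position $x$. As in \cite{Gre}, an even interaction is a sequence $V=(V_2,V_4,\dots)$ in which $V_n$ is an antisymmetric distribution in $n$ legs. Derivatives in $\Lambda$ are taken degree by degree, in the sense of distributions. The monomial $\psi(z_1)\cdots\psi(z_n)$ is the distribution $f\mapsto(\Alt f)(z_1,\dots,z_n)$, where $\Alt$ is the signed average over permutations. All kernels and test functions below are real.

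The dilation is $(\fD_\Lambda V)_n[f]=\Lambda^{-n[\psi]}V_n[f(\cdot/\Lambda)]$, and $\Delta=\partial_\Lambda\fD_\Lambda|_{\Lambda=1}$. Equation \eqref{eq:flow} means $\partial_\Lambda V_\Lambda=\fA_\Lambda V_\Lambda-\frac12\cQ_\Lambda(V_\Lambda,V_\Lambda)$, where for $n\ge2$
\begin{equation}
\begin{aligned}
(\fA_\Lambda V)_n[f]&=\binom{n+2}{2}V_{n+2}[G_\Lambda\otimes f],\\
\cQ_\Lambda(V,W)_n[f]&=\sum_{j+k=n+2}jk\,(V_j\otimes W_k)\big[G_\Lambda(z_j,w_1)\\[-1ex]
&\hspace{7em}\times(\Alt f)(z_1,\dots,z_{j-1},w_2,\dots,w_k)\big].
\end{aligned}
\label{eq:ops}
\end{equation}
In words, $\fA_\Lambda$ sums over the ways of contracting one pair $\psi(z)\psi(w)$ to $G_\Lambda(z,w)$, and $\cQ_\Lambda$ does the same with one field taken from each factor. The arguments in \eqref{eq:ops} do not have compact support, and the pairings are understood as limits under smooth truncation. Other sign conventions for Grassmann derivatives give equivalent problems: $V\mapsto-V$ changes the sign of the quadratic term, and $V_n\mapsto(-1)^{n/2}V_n$ changes the signs of both terms.

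Put $\fA=\fA_1$ and $\cQ=\cQ_1$. By \eqref{eq:G} and a change of variables,
\[
\fA_\Lambda\fD_\Lambda V=\Lambda^{-1}\fD_\Lambda\fA V,
\qquad
\cQ_\Lambda(\fD_\Lambda V,\fD_\Lambda V)=\Lambda^{-1}\fD_\Lambda\cQ(V,V).
\]
Also $\partial_\Lambda\fD_\Lambda V=\Lambda^{-1}\fD_\Lambda\Delta V$. Hence, if $V$ satisfies \eqref{eq:stat}, then $\fD_\Lambda V$ solves \eqref{eq:flow} for all $\Lambda>0$.

\section{Norms and estimates}
\label{sec:norms}

\subsection{The space of interactions}

For $x=(x_1,\dots,x_n)$, let $\cT(x)$ be the infimum of the lengths of trees in $\bR^d$ containing all the $x_i$. It is translation invariant, homogeneous of degree one, and at least $\max|x_i-x_j|$. It does not increase when points are deleted. Joining two trees by a segment gives
\begin{equation}
\cT(x,y)\le\cT(x)+|x_i-y_j|+\cT(y)\qquad\text{for all }i,j.
\label{eq:join}
\end{equation}
In particular, moving one point a distance $t$ increases $\cT$ by at most $t$.

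Let $\cF_n$ be the space of smooth translation invariant functions $F_a(x)$ of $n$ legs, each of whose derivatives is bounded by a polynomial in $\cT(x)$. For $S\subset\{1,\dots,n\}$ define
\begin{equation}
|F|_S=\sup_{a,x,\alpha}\;e^{-\eta(\cT(x))}\,\frac{|\partial^\alpha F_a(x)|}{\alpha!}\in[0,\infty].
\label{eq:testnorm}
\end{equation}
Here $\alpha=(\alpha_1,\dots,\alpha_n)\in(\bN^d)^n$ is restricted by $|\alpha_i|\le2$ for $i\notin S$, and \emph{the legs in $S$ may carry derivatives of any order}. For a linear functional $V$ on $\cF_n$ put
\begin{equation}
\|V\|_S=\sup_{|F|_S\le1}|V[F]|,
\qquad
\|V\|=\sum_{S\subset\{1,\dots,n\}}\|V\|_S .
\label{eq:norm}
\end{equation}
Since $|F|_\emptyset\le|F|_S$, we have $\|V\|_\emptyset\le\|V\|\le2^n\|V\|_\emptyset$. Thus $\|\cdot\|$ is an equivalent norm on the dual of $(\cF_n,|\cdot|_\emptyset)$. It is invariant under permutations of the legs. Let $\pot_n$ be the closed subspace of functionals that are antisymmetric and invariant under $O(d)$ and $Sp(N,\bR)$. This is a Banach space.

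I identify $V\in\pot_n$ with the translation invariant distribution $f\mapsto V[\bar f]$, where $\bar f(x)=\int f(x_1+u,\dots,x_n+u)\dd u$. This loses no information: every $F\in\cF_n$ with compact support modulo translations is some $\bar f$, and such $F$ are dense for $|\cdot|_\emptyset$. Estimating $|\bar f|_\emptyset$ gives
\begin{equation}
|V[\bar f]|\le\|V\|\int\dd u\,\sup_{x:\,x_n=u}\ \max_{a,\,|\alpha_i|\le2}e^{-\eta(\cT(x))}|\partial^\alpha f_a(x)|,
\label{eq:compare}
\end{equation}
and the integral is the test function norm of \cite{Gre}.

Averaging over translations turns the operations of Section~\ref{sec:grassmann} into
\begin{align}
(\fD_LV)_n[F]&=L^{d-n[\psi]}\,V_n[F(\cdot/L)],\label{eq:D}\\
(\fA V)_n[F]&=\binom{n+2}2V_{n+2}[G\otimes F],\label{eq:A}\\
\cQ(V,W)_n[F]&=\sum_{j+k=n+2}jk\,(V_j\otimes W_k)[J_{jk}\Alt F],\label{eq:Q}
\end{align}
where
\[
(J_{jk}F)(z,w)=\int G(z_j,w_1+u)\,F(z_1,\dots,z_{j-1},w_2+u,\dots,w_k+u)\dd u
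\]
is translation invariant in $z$ and in $w$ separately. The truncations in \eqref{eq:ops} can be removed because the legs of $f$ stay in a compact set, so the discarded part lies where $\cT$ is large and is suppressed by the weight. All three operations preserve the symmetries. Since $\int g=0$,
\begin{equation}
\cQ(V,W)_n[F]=0\qquad\text{if $F$ is constant in $x$.}
\label{eq:Qconst}
\end{equation}

\subsection{The Pauli principle and the linear term}

\begin{lemma}
\label{lem:pauli}
Suppose that $H\in\cF_n$ is antisymmetric in the legs in $S$ and that $|H|_S<\infty$. Then the supremum defining $|H|_S$ may be restricted to those $(a,x,\alpha)$ for which
\begin{equation}
|x_i-x_j|\ge\frac1{10(1+|\alpha_i|)}
\quad\text{for all distinct $i,j\in S$ with $(a_i,\alpha_i)=(a_j,\alpha_j)$.}
\label{eq:sep}
\end{equation}
\end{lemma}

\begin{proof}
Suppose \eqref{eq:sep} fails for a pair $i,j$. By antisymmetry, $\partial^\alpha H_a$ vanishes when $x_i$ is moved to $x_j$. During this motion $\cT$ increases by less than $1$, so $e^{\eta(\cT)}$ increases by at most a factor $e$. Since $i\in S$, the norm controls one more derivative in $x_i$, and this multiplies $\alpha!$ by at most $1+|\alpha_i|$. The mean value theorem gives
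\[
e^{-\eta(\cT(x))}\frac{|\partial^\alpha H_a(x)|}{\alpha!}
\le e\sqrt d\,(1+|\alpha_i|)\,|x_i-x_j|\,|H|_S\le\tfrac12|H|_S .
\]
As $|H|_S$ is finite, such configurations can be omitted from the supremum.
\end{proof}

\begin{lemma}
\label{lem:loop}
If $V_{n+2}\in\pot_{n+2}$, then $\|(\fA V)_n\|\le C(n+2)\|V_{n+2}\|$.
\end{lemma}

\begin{proof}
For an antisymmetric functional, $\|\cdot\|_S$ depends only on $m=|S|$; denote it by $\|\cdot\|_{(m)}$. Take $S=\{1,\dots,m\}$, $S'=\{1,\dots,m+2\}$ and $|F|_S\le1$. Let $H$ be the antisymmetrization of $G\otimes F$ in the legs in $S'$, so that $V_{n+2}[G\otimes F]=V_{n+2}[H]$.

Each term of $H$ assigns an ordered pair of legs $i,j\in S'$ to $G$, and the other legs of $S'$ to the first $m$ arguments of $F$. Deleting two points does not increase $\cT$, so \eqref{eq:decay} gives, for each $\alpha$ allowed in $|H|_{S'}$,
\begin{equation}
e^{-\eta(\cT(x))}\frac{|\partial^\alpha H_a(x)|}{\alpha!}
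\le\frac{C}{(m+2)(m+1)}\sum_{i\in S'}\ \sum_{j\in S'\setminus\{i\}}2^{-|\alpha_j|}e^{-2\eta(|x_i-x_j|)} .
\label{eq:pairs}
\end{equation}
In particular $|H|_{S'}<\infty$, and by Lemma~\ref{lem:pauli} we may assume \eqref{eq:sep} for $S'$. Then, for each value $(b,\beta)$, any unit cube contains at most $C(1+|\beta|)^d$ of the points $x_j$ with $j\in S'$ and $(a_j,\alpha_j)=(b,\beta)$. The sum over $j$ in \eqref{eq:pairs} is therefore at most
\[
CN\sum_{\beta\in\bN^d}(1+|\beta|)^d\,2^{-|\beta|}\sum_{y\in\mathbb Z^d}e^{-2\eta(|y|)}<\infty,
\]
uniformly in $m$, $n$ and $i$. Hence $|H|_{S'}\le C/(m+1)$. By \eqref{eq:A},
\begin{align*}
\|(\fA V)_n\|
&\le\sum_{m=0}^n\binom nm\binom{n+2}2\frac{C}{m+1}\|V_{n+2}\|_{(m+2)}\\
&=\frac C2\sum_{m=0}^n(m+2)\binom{n+2}{m+2}\|V_{n+2}\|_{(m+2)}
\le\frac C2(n+2)\|V_{n+2}\|.\qedhere
\end{align*}
\end{proof}

This explains the sum over $S$ in \eqref{eq:norm}. The term $S=\emptyset$ makes the kernels distributions of finite order, while each application of $\fA$ adds two legs to $S$, where the Pauli principle is available.

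\subsection{The quadratic term}

\begin{lemma}
\label{lem:tree}
If $V_j\in\pot_j$ and $W_k\in\pot_k$ for all $j,k$, then
\[
\|\cQ(V,W)_n\|\le C\sum_{j+k=n+2}jk\,\|V_j\|\,\|W_k\|.
\]
\end{lemma}

\begin{proof}
A set $S$ of legs of $F$ corresponds in $J_{jk}F$ to a pair of sets $S_1\subset\{1,\dots,j-1\}$ and $S_2\subset\{2,\dots,k\}$. Let $x,y$ be the positions of $z,w$, and let $\alpha,\beta$ be multi-indices allowed in $|\cdot|_{S_1}$ and $|\cdot|_{S_2}$ respectively. By \eqref{eq:join}, the arguments of $F$ in $J_{jk}F$ have tree length at most $\cT(x)+|x_j-y_1-u|+\cT(y)$. Each leg occurs in only one of the factors $G$ and $F$, so \eqref{eq:decay} and the subadditivity of $\eta$ give
\[
\frac{|\partial_x^\alpha\partial_y^\beta J_{jk}F|}{\alpha!\,\beta!}
\le C\,|F|_S\;e^{\eta(\cT(x))}e^{\eta(\cT(y))}\int e^{-\eta(|u|)}\dd u .
\]
Apply $W_k$, which commutes with derivatives in $x$, and then $V_j$. This yields
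\[
\|(V_j\otimes W_k)\circ J_{jk}\|_S\le C\|V_j\|_{S_1}\|W_k\|_{S_2}.
\]
Now sum over $S$. Composing with $\Alt$ does not increase $\|\cdot\|$, because that norm is permutation invariant.
\end{proof}

\section{Relevant and irrelevant parts}
\label{sec:relevant}

Let $V\in\pot_n$ with $n=2$ or $4$. Its restriction to functions constant in $x$ is an antisymmetric tensor invariant under $Sp(N,\bR)$. Every invariant tensor of this group is a linear combination of products of $\Omega$ \cite[Chapter~VI]{Weyl}. So there is a unique number $\ell(V)$ such that
\[
V^\perp=V-\ell(V)Y_n
\]
vanishes on constants, and $|\ell(V)|\le C\|V\|$. By invariance under $x\mapsto-x$, the functional $V^\perp$ also vanishes on the linear functions in $\cF_n$. For $n\ge6$ put $V^\perp=V$. Note that
\[
\Delta Y_2=(d-2[\psi])Y_2,\qquad\Delta Y_4=2\eps Y_4 .
\]
Thus $Y_4$ is the one direction in which $\Delta$ cannot be inverted uniformly in $\eps$. For a sequence $V$ with $V_n\in\pot_n$, define
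\begin{equation}
\fR V=\frac{\ell(V_2)}{d-2[\psi]}\,Y_2-\int_1^\infty\fD_LV^\perp\,\frac{\dd L}L ,
\label{eq:R}
\end{equation}
where the integral is taken after evaluation on a test function.

\begin{lemma}
\label{lem:inverse}
The operator $\fR$ maps each $\pot_n$ into itself, and
\[
n\|(\fR V)_n\|\le C\|V_n\|,
\qquad
\Delta\fR V=V-\ell(V_4)Y_4 .
\]
\end{lemma}

\begin{proof}
For $L\ge1$ we have $|F(\cdot/L)|_S\le|F|_S$, so \eqref{eq:D} gives
\begin{equation}
\|\fD_LV_n\|\le L^{d-n[\psi]}\|V_n\|.
\label{eq:scaling}
\end{equation}
Since $[\psi]\ge5d/24$, we have $n[\psi]-d\ge n/24$ for $n\ge6$. Integrating \eqref{eq:scaling} proves the bound for these $n$.

For $n=2,4$ I claim that
\begin{equation}
\|\fD_LV_n^\perp\|\le CL^{d-n[\psi]-2}\|V_n\|.
\label{eq:gain}
\end{equation}
This suffices, since the exponent is at most $-1/4$ and $d-2[\psi]\ge1/2$. By \eqref{eq:scaling} we may assume $L\ge2$. Let $|F|_\emptyset\le1$ and put
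\[
E(x)=F(x/L)-F(0)-L^{-1}x\cdot\nabla F(0).
\]
Then $E\in\cF_n$ and $V_n^\perp[F(\cdot/L)]=V_n^\perp[E]$. To estimate $E$, translate so that $x_1=0$, whence $|x_i|\le\cT(x)$. Whenever all $|\alpha_i|\le2$,
\[
|\partial^\alpha E(x)|\le CL^{-2}(1+\cT(x))^2e^{\eta(\cT(x)/2)}.
\]
This follows from the chain rule if $|\alpha|\ge2$, and from Taylor's formula if $|\alpha|\le1$. As $\eta(t/2)=2^{-\sigma}\eta(t)$, we get $|E|_\emptyset\le CL^{-2}$. This proves \eqref{eq:gain}, because $\|\cdot\|\le16\|\cdot\|_\emptyset$ in these degrees.

Finally, $\fD_\Lambda$ maps the integral in \eqref{eq:R} to $\int_\Lambda^\infty\fD_LV^\perp\dd L/L$. Differentiating at $\Lambda=1$ gives $\Delta\fR V=\ell(V_2)Y_2+V^\perp=V-\ell(V_4)Y_4$.
\end{proof}

\section{Reduction to a scalar equation}
\label{sec:contraction}

\subsection{The contraction}

The substitution $V_n=h^{n/2-1}U_n$, with real $h\neq0$, turns \eqref{eq:stat} into
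\begin{equation}
\Delta U=h\fA U-\tfrac12\cQ(U,U).
\label{eq:rescaled}
\end{equation}
I will hold the quartic coupling of $U$ fixed and use $h$ as the unknown.

Consider the Banach space of sequences $U_n\in\pot_n$ with finite norm $\tn U=\sum_nn\|U_n\|$. Lemmas~\ref{lem:loop}, \ref{lem:tree} and~\ref{lem:inverse} give a constant $K$ such that
\begin{equation}
\tn{\fR\fA U}\le K\tn U,
\qquad
\tn{\fR\cQ(U,U')}\le K\tn U\,\tn{U'} .
\label{eq:K}
\end{equation}
Set $r=1/(4K)$ and $\delta=r/(2\tn{Y_4})$. Neither depends on $\eps$.

\begin{lemma}
\label{lem:contraction}
For $|h|\le r$, the equation
\begin{equation}
U=\delta Y_4+\fR\big(h\fA U-\tfrac12\cQ(U,U)\big)
\label{eq:fp}
\end{equation}
has a unique solution $U(h)$ with $\tn{U(h)}\le r$. It satisfies $\tn{U(h)-U(h')}\le\frac12|h-h'|$, and
\begin{equation}
U_2(0)=0,\qquad U_4(0)=\delta Y_4,\qquad U_6(0)=-\tfrac12\delta^2\,\fR\cQ(Y_4,Y_4).
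\label{eq:treelevel}
\end{equation}
\end{lemma}

\begin{proof}
On the ball of radius $r$, the right hand side of \eqref{eq:fp} has norm at most $r/2+r/4+r/8$. Its Lipschitz constant is at most $K|h|+Kr\le\frac12$ in $U$, and at most $Kr=\frac14$ in $h$. Banach's fixed point theorem gives the first two claims. For $h=0$ the map preserves the closed set on which $U_2=0$ and $U_4=\delta Y_4$, so the solution lies in this set. The formula for $U_6(0)$ is then the degree six part of \eqref{eq:fp}.
\end{proof}

Define $B(h)=\ell\big((\fA U(h))_4\big)$, which is Lipschitz in $h$ uniformly in $\eps$. Apply $\Delta$ to \eqref{eq:fp}, using Lemma~\ref{lem:inverse}, and note that $\ell(\cQ(U,U)_4)=0$ by \eqref{eq:Qconst}. The result is
\[
\Delta U=h\fA U-\tfrac12\cQ(U,U)+\big(2\eps\delta-hB(h)\big)Y_4 .
\]
Thus $U(h)$ solves \eqref{eq:rescaled} precisely when
\begin{equation}
hB(h)=2\eps\delta .
\label{eq:scalar}
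\end{equation}

\subsection{The one-loop coefficient}

\begin{lemma}
\label{lem:oneloop}
We have $\fA Y_4=2(N-2)g(0)Y_2$ and
\[
B(0)=4(8-N)\,\delta^2\,\frac{\omega_d}{(2\pi)^d}+O(\eps).
\]
\end{lemma}

\begin{proof}
A contraction within one bilinear $q$ gives $Ng$. A contraction between two different bilinears merges them into one with matrix $\Omega^3=-\Omega$, and so gives $-gq$. The product $q^2$ has two contractions of the first kind and four of the second, which proves the formula for $\fA Y_4$. Likewise $\cQ(Y_4,Y_4)=-16X_g$, where
\[
X_v=\iint v(x-y)\,q(x,x)\,q(x,y)\,q(y,y)\dd x\dd y .
\]
The dilation $\fD_L$ replaces $v(x)$ by $L^{2d-6[\psi]}v(Lx)$. So \eqref{eq:treelevel} gives
\[
U_6(0)=-8\delta^2X_v,
\qquad
v(x)=\int_1^\infty L^{d/2+3\eps}g(Lx)\,\frac{\dd L}L .
\]
This integral converges in $L^1(\bR^d)$, and $\int v=0$.

To find $\ell(\fA X_v)$, contract one pair of fields and then treat the remaining fields as constant. Pairs at the same point contribute a multiple of $g(0)\int v=0$. Among the nine pairs with one field at $x$ and one at $y$, one lies within $q(x,y)$ and eight join different bilinears. Hence $\ell(\fA X_v)=(N-8)I$ and $B(0)=8(8-N)\delta^2I$, where
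\[
I=\int gv=\int_1^\infty L^{d/2+3\eps}\Big(\int g(x)g(Lx)\dd x\Big)\frac{\dd L}L .
\]
The inner integral and its $\eps$-derivative are $O(L^{-d})$, so $I$ is Lipschitz in $\eps\in[0,d/12]$. At $\eps=0$, \eqref{eq:G} gives $\hat v(k)=|k|^{-d/2}(1-\chi(|k|))$, and therefore
\[
I\big|_{\eps=0}=\frac{\omega_d}{(2\pi)^d}\int_0^\infty-\chi'(t)\,(1-\chi(t))\dd t=\frac{\omega_d}{2(2\pi)^d}.\qedhere
\]
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N\ne8$, Lemma~\ref{lem:oneloop} and the Lipschitz bound on $B$ give constants $c>0$ and $h_1\in(0,r]$ such that $|B|\ge c$ on $[-h_1,h_1]$ for all small $\eps$. For small $\eps>0$, the continuous map $h\mapsto2\eps\delta/B(h)$ sends this interval into itself. It therefore has a fixed point $h$, which solves \eqref{eq:scalar} and satisfies $0<|h|\le C\eps$.

Put $V_n^*=h^{n/2-1}U_n(h)\in\pot_n$. This solves \eqref{eq:stat}, so by Section~\ref{sec:grassmann} the family $\fD_\Lambda V^*$ solves \eqref{eq:flow} on $(0,\infty)$. The symmetries hold by the definition of $\pot_n$.

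It remains to check the estimates. The range of $\fR$ in degree four vanishes on constants, so
\[
\lambda:=\ell(V_4^*)=h\delta=\frac{2\eps\delta^2}{B(0)+O(\eps)}
=\frac{(2\pi)^d}{2(8-N)\,\omega_d}\,\eps+O(\eps^2).
\]
In particular $V^*\neq0$. Lemma~\ref{lem:contraction} gives $\|V_n^*\|\le r|h|^{n/2-1}$ for all $n$, as well as
\[
\|V_4^*-\lambda Y_4\|=|h|\,\|U_4(h)-U_4(0)\|\le h^2,
\qquad
\|V_2^*\|=\|U_2(h)-U_2(0)\|\le|h| .
\]
Inserting these in the degree two part of \eqref{eq:fp}, we obtain
\[
V_2^*=\fR\big(\fA V_4^*-\tfrac12\cQ(V_2^*,V_2^*)\big)=\lambda\,\fR\fA Y_4+O(\eps^2)=\nu Y_2+O(\eps^2).\qedhere
\]
\end{proof}

The estimates of Section~\ref{sec:norms} use only antisymmetry, translation invariance and the bound \eqref{eq:decay}. They do not use the symplectic symmetry or a Gram representation of the propagator, so they are available for other Fermionic models. I have not considered the correlation functions of the fixed point, or its identification with the fixed points of the discrete maps in \cite{GMR}.

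\appendix
\section{Decay of the propagator}
\label{app:decay}

We have $(\alpha+\beta)!\le2^{|\alpha|+|\beta|}\alpha!\,\beta!$. By Cauchy's estimate on polydiscs of radius $4$ and the subadditivity of $\eta$, the bound \eqref{eq:decay} follows if $g$ is entire and
\[
|g(x+iy)|\le Ce^{-2\eta(|x|)}\qquad\text{whenever }\max_\mu|y_\mu|\le4 .
\]
For the heat kernel cutoff, $g$ is a quadratic polynomial times $e^{-x^2/4}$, and this holds with $\eta(t)=t$.

For the Gevrey cutoff, $g(x+iy)$ is the inverse Fourier transform of $\hat g(k)e^{-k\cdot y}$, which is supported in $\frac12\le|k|\le1$. Gevrey classes are stable under differentiation, multiplication and composition with analytic maps. The derivatives of order $m$ of this function are therefore bounded by $C^{m+1}(m!)^s$, uniformly in $y$ and $\eps$. Integrating by parts $m$ times gives
\[
|g(x+iy)|\le C_1^{m+1}(m!)^s|x|^{-m}.
\]
With $m=\lfloor(|x|/eC_1)^{1/s}\rfloor$, the right hand side is at most $C_1e^{-m}$. This is the required bound, with $\sigma=1/s$ and $\kappa$ sufficiently small.

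\end{document}
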